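\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\play}{\mathfrak{p}}
\newcommand{\io}{\int_\Omega}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Shock-free electromagnetic waves with Preisach hysteresis in two and three space dimensions}
\author{Claude}
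\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maxwell's equations in a medium with Preisach hysteresis form a quasilinear hyperbolic system with memory. In one space dimension, the convexity of small hysteresis loops is known to prevent shocks. We extend this theory to two and three dimensions, for Preisach densities which may depend on space and time, for instance through a given temperature. In the plane, we prove that small data generate a global continuous solution for every density which is positive and Lipschitz continuous near the origin. The operator may saturate and the coefficients need only be measurable. The solution stays bounded under small bounded forcing and decays in its absence. In three dimensions, we prove that the full Maxwell system has a global strong solution for data of any size if the vector Preisach operator has uniformly convex loops. Neither result uses monotonicity, viscosity, or a gradient regularization.
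\end{abstract}
\noindent
{\it Key words:} Hysteresis, Preisach operator, Maxwell equations, convexity, compensated compactness, hole filling.

\noindent
{\it MSC(2020):} 47J40, 35Q61, 35L72, 35B65

\section*{Introduction}

The Preisach operator \cite{pr} is a standard description of hysteresis in ferroelectric and ferromagnetic materials. To use it in a field equation, one has to recover the field from the flux. At a single material point this is the inversion problem, which was solved by Brokate and Visintin \cite{bv} and, for temperature-dependent densities, by Krej\v c\'\i{} and Monteiro \cite{km1}. In a rod, the Gauss law reduces to this pointwise inversion, and this is the basis of the existence theorem in \cite{km2}. There is no such reduction for waves in a body of higher dimension.

The theory of waves with Preisach hysteresis is due to Krej\v c\'\i{} \cite{mz,k89,k93,book}. Small Preisach loops are convex, and convex loops satisfy a second order energy inequality with a cubic dissipation term. In one space dimension this gives global solutions without shocks for small data, and it excludes resonance. The dimension is used twice. The embedding of $H^1$ into the continuous functions keeps the solution in the range where the loops are convex, and it also provides the compactness needed to pass to the limit in the hysteresis operator.

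Less is known in higher dimensions. If the density does not depend on the variable $v$ in \eqref{P} below, we have a Prandtl-Ishlinskii operator and monotonicity methods apply, see \cite{book,vis}. For general densities, Visintin \cite{v02} constructed weak solutions of the scalar wave equation in any dimension and for large data. In his formulation the hysteresis law is replaced by a system of inequalities, and shocks are not excluded. For the three-dimensional Maxwell system, he treated in \cite{v05} the case of one relay at each point, acting in a prescribed direction. The additional difficulty there is that the energy does not control oscillations of gradient fields. In related quasistatic models of ferroelectrics, this lack of compactness has led to gradient regularizations \cite{mt} or to measure-valued solutions \cite{kn}. We are not aware of any global existence result for shock-free waves with a non-monotone Preisach operator in more than one dimension.

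We prove two such results. Theorem \ref{t3} gives global strong solutions of the three-dimensional Maxwell system, for data of any size, when the vector Preisach operator has uniformly convex loops. Theorem \ref{t2} concerns the plane and requires nothing of the density outside a neighborhood of the origin, so that saturation is allowed. It gives global continuous solutions for small data, with a logarithmic modulus of continuity, a bound uniform in time, and a decay rate. In both cases the hysteresis law holds in the classical sense at almost every point. We do not obtain the combination of the two results, that is, saturating operators in three dimensions, and we prove uniqueness only under an additional regularity assumption.

Each theorem rests on one observation. In three dimensions, we describe the oscillations of approximate solutions by a probability measure on the histories of the field at a fixed point. The mean history has an integrable time derivative at almost every point, and this is enough for a relative energy argument in the spirit of Dafermos \cite{daf}, carried out separately at each point. Showing that oscillations cannot appear if they are absent initially is a strategy familiar from the work of Lions \cite{lions}. In the plane, the cubic dissipation has the same scaling as the energy, and it forces the energy in a shrinking cone to lose a definite amount at each dyadic scale. This is a hyperbolic version of Widman's hole filling \cite{wid}, combined with a difference inequality of the type used by Nakao \cite{nak} for damped waves.

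Section \ref{phys} derives the equations, and Section \ref{prei} collects the properties of the Preisach operator that we need. In Section \ref{disc} we set up a time discretization which is common to both problems. The three-dimensional problem is solved in Section \ref{three} and the planar one in Section \ref{two}. These two sections are independent of each other.

\section{Physical motivation}\label{phys}

Consider an insulating ferroelectric body $\Omega\subset\R^3$ enclosed by a perfect conductor. The electric field $E$, the magnetic field $H$, and the displacement $D$ satisfy
\begin{equation}\label{maxw}
D_t-\curl H=-j,\qquad \mu H_t+\curl E=0,\qquad E\times n=0\ \mbox{ on }\partial\Omega,
\end{equation}
where $j$ is a given current and $\mu$ is the permeability. In the vector Preisach model of Damlamian and Visintin \cite{dv} and of Mayergoyz \cite{may}, a scalar Preisach operator $\PP$ acts on each component $E\cdot\omega$, $|\omega|=1$, and the outputs are superposed with a weight $\nu$:
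\begin{equation}\label{law}
D=\DD[E]:=\varepsilon E+\int\omega\,\PP[E\cdot\omega]\dd\nu(\omega).
\end{equation}
We put $A=\mu^{-1}$, $f=-j_t$, $D_1=\curl H(0)-j(0)$ and eliminate $H$. This gives
\begin{equation}\label{eq3}
\DD[E]_{tt}+\curl(A\curl E)=f,\qquad E(0)=E_0,\quad \DD[E]_t(0)=D_1.
\end{equation}
The field $H$ is recovered from the second equation in \eqref{maxw} by integration in time.

If the body is a cylinder, and the field and the polarization are parallel to its axis and constant along it, then $E$ is a scalar function on the cross section and solves
\begin{equation}\label{eq2}
(\varepsilon E+\PP[E])_{tt}-\dive(A\nabla E)=f
\end{equation}
with $E=0$ on the boundary. Azimuthal fields in a rotationally symmetric ring lead to the same equation, if the unknown is the field multiplied by the distance from the axis. In that case the coefficients and the Preisach density depend on $x$ even for a homogeneous material.

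We let the density $\psi$ depend on both $x$ and $t$. This covers the temperature-dependent densities $\psi^*(\theta(x,t),r,v)$ of \cite{km1}, provided the temperature $\theta$ is given and $\theta_t$, $\theta_{tt}$ are bounded.

\section{Preisach operators with convex loops}\label{prei}

For $r>0$ and $q\in W^{1,1}(0,T)$, the play $\xi_r=\play_r[q]$ is the absolutely continuous solution of
\begin{equation}\label{play}
\left\{\begin{array}{l}
|q-\xi_r|\le r,\qquad \dot\xi_r\,(q-\xi_r-z)\ge0\ \mbox{ a.\,e. for all }|z|\le r,\\[1mm]
\xi_r(0)=\max\{q(0)-r,\min\{0,q(0)+r\}\}.
\end{array}\right.
\end{equation}
We write $|q|_{[0,t]}=\max_{[0,t]}|q|$ and use the following facts, see \cite[Chapter II]{book} and \cite[Section 2]{km1}. The play extends to a nonexpansive mapping of $C[0,T]$. We have $|\dot\xi_r|\le|\dot q|$ a.\,e.\ and $|\xi_r(t)|\le(|q|_{[0,t]}-r)^+$. The memory curve $r\mapsto\xi_r(t)$ is $1$-Lipschitz and takes the value $q(t)$ at $r=0$. If $q$ is monotone on $[t_0,t]$, then
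\begin{equation}\label{mono}
\xi_r(t)=\max\{q(t)-r,\min\{\xi_r(t_0),q(t)+r\}\}.
\end{equation}
The Preisach operator with density $\psi$ is
\begin{equation}\label{P}
\PP[q](x,t)=\int_0^\infty g(x,t,r,\xi_r(t))\dd r,\qquad g(x,t,r,v)=\int_0^v\psi(x,t,r,v')\dd v'.
\end{equation}
We usually omit the argument $x$.

\begin{hyp}\label{hc}
The density $\psi$ is measurable and of class $C^2$ in $t\ge0$, and for all values of the arguments we have
\begin{enumerate}
\item[$(i)$] $0<\psi_0\le\psi\le\psi_1$ with constants $\psi_0,\psi_1$;
\item[$(ii)$] $|\psi(t,r,v)-\psi(t,r,v')|\le\kappa(r)|v-v'|$, where $\kappa$ is bounded and
\[
\gamma:=\frac{\psi_0}2-\int_0^\infty\kappa(r)\dd r>0;
\]
\item[$(iii)$] $|\psi_t|+|\psi_{tt}|\le\delta K(r,v)$, where $\delta\in[0,1]$, $K\in L^1((0,\infty)\times\R)$, and $K(r,v)\le K^*(r)$ with $K^*\in L^1\cap L^\infty(0,\infty)$.
\end{enumerate}
\end{hyp}

We assume Hypothesis \ref{hc} in Sections \ref{prei}--\ref{three}. It excludes saturation. We shall see in Section \ref{two} that a density which is positive and regular near the origin agrees there with one that satisfies it.

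The letters $C$ and $c$ denote positive constants which may change from line to line. In this section they depend only on $\psi_0,\psi_1,\kappa,K,K^*$. The operator $\PP$ is continuous in $C[0,T]$, and
\begin{equation}\label{growth}
|\PP[q](t)|\le\psi_1|q|_{[0,t]}^2,\qquad
\Big|\frac{\dd}{\dd t}\PP[q](t)\Big|\le\psi_1|q|_{[0,t]}|\dot q(t)|+C\delta.
\end{equation}

Let $\lambda:[0,\infty)\to\R$ be a $1$-Lipschitz function with compact support. By \eqref{mono}, the response to a monotone input starting from the memory curve $\lambda$ is described at time $t$ by the branch
\begin{equation}\label{branch}
\Gamma(q)=\int_0^\infty g\big(t,r,\max\{q-r,\min\{\lambda(r),q+r\}\}\big)\dd r.
\end{equation}
The next lemma is the convexity property from \cite[Section II.4]{book}. We include the short proof.

\begin{lemma}\label{lconv}
We have $\Gamma'\ge0$, and $\Gamma'(s_2)-\Gamma'(s_1)\ge\gamma|s_2-s_1|$ whenever $\lambda(0)<s_1<s_2$ or $s_2<s_1<\lambda(0)$.
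\end{lemma}

\begin{proof}
For $s>\lambda(0)$ put $R(s)=\sup\{r:r+\lambda(r)<s\}$. Fubini's theorem shows that we can take $\Gamma'(s)=\int_0^{R(s)}\psi(t,r,s-r)\dd r\ge 0$. The function $r\mapsto r+\lambda(r)$ is nondecreasing and $2$-Lipschitz, hence $R(s_2)-R(s_1)\ge(s_2-s_1)/2$. Therefore
\[
\Gamma'(s_2)-\Gamma'(s_1)\ge\psi_0\,(R(s_2)-R(s_1))-(s_2-s_1)\int_0^{R(s_1)}\kappa(r)\dd r\ge\gamma(s_2-s_1).
\]
The case $s<\lambda(0)$ is symmetric.
\end{proof}

To compare two inputs $q,\hat q\in W^{1,1}(0,T)$ with plays $\xi_r,\hat\xi_r$, we use the relative energy
\[
\RR[q,\hat q](t)=\int_0^\infty\!\!\int_{\hat\xi_r}^{\xi_r}(v-\hat\xi_r)\,\psi(t,r,v)\dd v\dd r\ \ge\ \frac{\psi_0}2\int_0^\infty|\xi_r-\hat\xi_r|^2\dd r.
\]
It is essential that only $\hat q$ is differentiated in the error term of the following estimate.

\begin{lemma}\label{lrel}
The function $\RR=\RR[q,\hat q]$ satisfies almost everywhere
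\[
\dot\RR\le(q-\hat q)\frac{\dd}{\dd t}\big(\PP[q]-\PP[\hat q]\big)+C\big(1+|\dot{\hat q}|\big)\RR+C|q-\hat q|^2.
\]
\end{lemma}

\begin{proof}
Put $p_r=\psi(t,r,\xi_r)\dot\xi_r-\psi(t,r,\hat\xi_r)\dot{\hat\xi}_r$. The time derivative of the inner integral in $\RR$ is
\[
(\xi_r-\hat\xi_r)p_r+\dot{\hat\xi}_r\int_{\hat\xi_r}^{\xi_r}\big(\psi(t,r,\hat\xi_r)-\psi(t,r,v)\big)\dd v+\int_{\hat\xi_r}^{\xi_r}(v-\hat\xi_r)\psi_t\dd v.
\]
The last two terms are bounded by $C(1+|\dot{\hat q}|)|\xi_r-\hat\xi_r|^2$. We choose $z=\hat q-\hat\xi_r$ in \eqref{play}, and $z=q-\xi_r$ in the corresponding inequality for $\hat\xi_r$. Since $\psi\ge0$, this gives $(\xi_r-\hat\xi_r)p_r\le(q-\hat q)p_r$. Finally,
\[
\Big|\int_0^\infty p_r\dd r-\frac{\dd}{\dd t}\big(\PP[q]-\PP[\hat q]\big)\Big|\le\int_0^\infty K^*(r)|\xi_r-\hat\xi_r|\dd r\le C\RR^{1/2},
\]
and Young's inequality completes the proof.
\end{proof}

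\section{Time discretization}\label{disc}

We treat \eqref{eq3} and \eqref{eq2} together, and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

\begin{hyp}\label{hs}
One of the following two cases occurs.
\begin{enumerate}
\item[$(a)$] $\Omega\subset\R^3$ is open and bounded, $E$ takes values in $\R^3$, $\LL=\curl$, $V=H_0(\curl;\Omega)\cap L^3(\Omega;\R^3)$, and $\nu$ is a finite positive measure on the unit sphere whose support spans $\R^3$.
\item[$(b)$] $\Omega\subset\R^2$ is a bounded Lipschitz domain, $E$ is scalar, $\LL=\nabla$, $V=H^1_0(\Omega)$, and $\nu$ is the unit mass at $\omega=1$.
\end{enumerate}
The coefficients $\varepsilon(x)$ and $A(x)$ are measurable, bounded, symmetric, and uniformly positive definite. The data satisfy $E_0\in V$, $D_1\in L^2(\Omega)$, and $f\in L^{3/2}(\Omega\times(0,T))$ for every $T>0$.
\end{hyp}

The norm in $V$ is $\|\varphi\|_3+\|\LL\varphi\|_2$. We call $E$ a {\it strong solution\/} on $[0,T]$ if
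\[
E\in L^\infty(0,T;V),\qquad E_t\in L^\infty(0,T;L^2(\Omega))\cap L^3(\Omega\times(0,T)),\qquad E(0)=E_0,
\]
and if $D=\DD[E]$ satisfies, for all $t\in[0,T]$ and $\varphi\in V$,
\begin{equation}\label{weak}
\io(D(t)-D(0)-tD_1)\cdot\varphi\dd x=\int_0^t(t-s)\io(f\cdot\varphi-A\LL E\cdot\LL\varphi)\dd x\dd s.
\end{equation}
For such a solution, $E(x,\cdot)\in W^{1,3}(0,T)$ for a.\,e.\ $x$, so that \eqref{law} has its classical meaning. By \eqref{growth}, $D_t\in L^{3/2}(\Omega\times(0,T))$. A {\it global\/} strong solution is a strong solution on $[0,T]$ for every $T$.

Let $\tau=2^{-m}$, $m\in\mathbb N$, and $t_n=n\tau$. We first consider a scalar input $q$ which is continuous, and affine on each interval $[t_{n-1},t_n]$. Put $q^n=q(t_n)$, $\xi^n_r=\xi_r(t_n)$, and $y^n=(q^n-q^{n-1})/\tau$. For $n\ge1$ we split
\begin{gather*}
\frac1\tau\big(\PP[q](t_n)-\PP[q](t_{n-1})\big)=a^ny^n+\beta^n,\\
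\beta^n:=\frac1\tau\int_0^\infty\big(g(t_n,r,\xi_r^{n-1})-g(t_{n-1},r,\xi_r^{n-1})\big)\dd r.
\end{gather*}
Here $a^n$ is the mean of $\Gamma'$ between $q^{n-1}$ and $q^n$, where $\Gamma$ is the branch \eqref{branch} with $t=t_n$ and $\lambda=\xi^{n-1}$. If $y^n=0$, we put $a^n=0$. We also put $a^0=0$, $\beta^0=\beta^1$, and let $y^0$ be arbitrary.

The following lemma is a version of Krej\v c\'\i's second order energy inequality for time-dependent densities. Discrete versions for time-independent densities can be found in \cite{ekk,gk}.

\begin{lemma}\label{lsec}
For $n\ge1$ we have
\begin{equation}\label{slope}
\frac\gamma2\tau|y^n|\le a^n\le\psi_1\max_{k\le n}|q^k|,\qquad|\beta^n|\le C\delta,
\end{equation}
and
\begin{align*}
(a^ny^n+\beta^n-a^{n-1}y^{n-1}-\beta^{n-1})\,y^n\ge{}&\frac12a^n|y^n|^2-\frac12a^{n-1}|y^{n-1}|^2+\frac\gamma4\tau|y^n|^3\\
&-C\delta\tau\,(1+|y^{n-1}|+|y^n|)\,|y^n|.
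\end{align*}
\end{lemma}

\begin{proof}
The lower bound for $a^n$ follows from Lemma \ref{lconv}. The upper bound holds because $|\xi^n_r-\xi_r^{n-1}|\le\tau|y^n|$ and only thresholds $r\le\max_{k\le n}|q^k|$ contribute. Hypothesis \ref{hc}\,$(iii)$ gives the bound for $\beta^n$.

For $n\ge2$, the quantity $\tau(\beta^n-\beta^{n-1})$ is the integral over $r$ of the sum of two terms. One is the second difference in time of $g(\cdot,r,\xi^{n-1}_r)$. The other is the integral of $\psi(t_{n-1},r,\cdot)-\psi(t_{n-2},r,\cdot)$ from $\xi_r^{n-2}$ to $\xi_r^{n-1}$. Hence $|\beta^n-\beta^{n-1}|\le C\delta\tau(1+|y^{n-1}|)$, and this is trivially true for $n=1$.

It remains to estimate from below the expression
\[
I=\tfrac12a^n|y^n|^2+\tfrac12a^{n-1}|y^{n-1}|^2-a^{n-1}y^{n-1}y^n.
\]
If $a^{n-1}y^{n-1}y^n\le0$, then $I\ge\frac\gamma4\tau|y^n|^3$ by \eqref{slope}. Otherwise $n\ge2$, the input is monotone on $[t_{n-2},t_n]$, and we use $I\ge\frac12(a^n-a^{n-1})|y^n|^2$. Let $\Gamma$ be the branch with $t=t_n$ and $\lambda=\xi^{n-2}$. The mean of $\Gamma'$ between $q^{n-1}$ and $q^n$ is $a^n$. Its mean $\hat a$ between $q^{n-2}$ and $q^{n-1}$ satisfies $|\hat a-a^{n-1}|\le\delta\tau\int_0^\infty K^*\dd r$. By Lemma \ref{lconv}, $a^n-\hat a\ge\frac\gamma2\tau|y^n|$, and the assertion follows.
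\end{proof}

We now define the scheme. Given $E^0=E_0,E^1,E^2,\dots$, let $E_\tau$ be the piecewise affine interpolant in time. For $n\ge1$ put
\[
y^n=\frac{E^n-E^{n-1}}\tau,\qquad Y^n=\frac{\DD[E_\tau](t_n)-\DD[E_\tau](t_{n-1})}\tau,\qquad f^n=\frac1\tau\int_{t_{n-1}}^{t_n}f\dd t,
\]
and put $Y^0=D_1$. We look for $E^n\in V$ such that
\begin{equation}\label{scheme}
\io(Y^n-Y^{n-1}-\tau f^n)\cdot\varphi\dd x+\tau\io A\LL E^n\cdot\LL\varphi\dd x=0\qquad\forall\varphi\in V.
\end{equation}
Let $a^n_\omega,\beta^n_\omega$ correspond to the input $E_\tau\cdot\omega$. From now on we write $a^n=\int a^n_\omega\,\omega\otimes\omega\dd\nu$ and $\beta^n=\int\beta^n_\omega\,\omega\dd\nu$. With $y^0:=\varepsilon^{-1}(D_1-\beta^0)$, we have
\begin{equation}\label{Y}
Y^n=(\varepsilon+a^n)y^n+\beta^n\qquad\mbox{for all }n\ge0.
\end{equation}
As in the step-by-step inversion of \cite[Section 4]{km1}, $Y^n$ is a continuous and strictly monotone function of $E^n$ once the previous steps are known. By \eqref{growth}, this function maps $L^3(\Omega)$ continuously into $L^{3/2}(\Omega)$. By \eqref{slope} and the inequality $\int|z\cdot\omega|^3\dd\nu\ge c|z|^3$, we have $a^ny^n\cdot y^n\ge c\tau|y^n|^3$. The Browder-Minty theorem therefore gives a unique solution $E^n\in V$ of \eqref{scheme}.

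We introduce the notation
\begin{gather*}
e^n=\tfrac12(\varepsilon+a^n)y^n\cdot y^n+\tfrac12A\LL E^n\cdot\LL E^n,\qquad\EE^n=\io e^n\dd x,\\
h^n=|f^n|+\delta(1+|y^{n-1}|).
\end{gather*}
Integrating Lemma \ref{lsec} with respect to $\nu$ and using Young's inequality, we obtain a.\,e.\ in $\Omega$
\begin{equation}\label{point}
(Y^n-Y^{n-1}-\tau f^n)\cdot y^n+\tau A\LL E^n\cdot\LL y^n\ge e^n-e^{n-1}+c\tau|y^n|^3-C\tau(h^n)^{3/2}.
\end{equation}
The constants here do not depend on $\tau$, $n$, $\delta$, or the data.

\begin{proposition}\label{plim}
Let Hypotheses \ref{hc} and \ref{hs} hold, and let $T>0$. There is a constant $C_T$ independent of $\tau$ such that
\begin{equation}\label{apr}
\sup_{t\le T}\big(\|\partial_tE_\tau(t)\|_2+\|E_\tau(t)\|_V\big)+\io\|E_\tau(x,\cdot)\|^3_{W^{1,3}(0,T)}\dd x\le C_T.
\end{equation}
If along a sequence $\tau\to0$ the mappings $x\mapsto E_\tau(x,\cdot)$ with values in $C[0,T]$ converge in measure, then the limit is a strong solution on $[0,T]$.
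\end{proposition}

\begin{proof}
The choice $\varphi=y^n$ in \eqref{scheme} gives
\[
\EE^n-\EE^{n-1}+c\tau\|y^n\|_3^3\le C\tau\big(1+\EE^{n-1}+\|f^n\|_{3/2}^{3/2}\big),
\]
and \eqref{apr} follows from the discrete Gronwall lemma.

By \eqref{growth} and \eqref{apr}, the difference $\DD[E_\tau](t)-\DD[E_\tau](t_n)$ is of order $\tau^{2/3}$ in $L^{3/2}(\Omega)$ for $t\in[t_{n-1},t_n]$. Let $\bar E_\tau=E^n$ on $(t_{n-1},t_n]$. Summing \eqref{scheme} twice, we find
\begin{align}\label{wtau}
&\io\big(\DD[E_\tau](t)-D(0)-tD_1\big)\cdot\varphi\dd x\\
&\qquad=\int_0^t(t-s)\io(f\cdot\varphi-A\LL\bar E_\tau\cdot\LL\varphi)\dd x\dd s+O(\tau^{2/3})\|\varphi\|_V.\nonumber
\end{align}
The limit $E$ inherits the bounds \eqref{apr}, and $\bar E_\tau\to E$ weakly in $L^2(0,T;V)$. Moreover, $\DD[E_\tau](t)$ converges to $\DD[E](t)$ in measure and is bounded in $L^{3/2}(\Omega)$, so it converges weakly there. We can thus pass to the limit in \eqref{wtau}.
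\end{proof}

\section{Existence in three dimensions}\label{three}

We consider case $(a)$ of Hypothesis \ref{hs}. The estimate \eqref{apr} does not control $\dive E_\tau$, so compactness in space must come from the equation.

Fix $x\in\Omega$. For $X,\hat X\in W^{1,1}(0,T;\R^3)$ put
\[
\HH[X,\hat X]=\tfrac12\varepsilon(X-\hat X)\cdot(X-\hat X)+\int\RR[X\cdot\omega,\hat X\cdot\omega]\dd\nu(\omega).
\]
If $X(0)=\hat X(0)$, then Lemma \ref{lrel} gives
\begin{equation}\label{rel}
\HH(t)\le\int_0^t(X-\hat X)\cdot\frac{\dd}{\dd s}\big(\DD[X]-\DD[\hat X]\big)\dd s+C\int_0^t\big(1+|\dot{\hat X}|\big)\HH\dd s.
\end{equation}
The following lemma is the key to this section. It says that a random input which is uncorrelated with its own output is not random.

\begin{lemma}\label{lrig}
Let $\pi$ be a probability measure on $C([0,T];\R^3)$, and let $\av{\cdot}$ denote the integral with respect to $\pi$. Assume that $\langle\|X\|_{W^{1,3}}^3\rangle<\infty$, that $X(0)$ is $\pi$-a.\,e.\ constant, and that
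\begin{equation}\label{cov}
\av{\DD[X](t)\cdot X(s)}=\av{\DD[X](t)}\cdot\av{X(s)}\qquad\mbox{for all }s,t\in[0,T].
\end{equation}
Then $\pi$ is a Dirac measure.
\end{lemma}

\begin{proof}
The mean $\hat X=\av X$ belongs to $W^{1,3}(0,T;\R^3)$. Put $W=\DD[X]-\DD[\hat X]$. Since $\DD[\hat X]$ is not random, \eqref{cov} implies $\langle W(t)\cdot(X-\hat X)(s)\rangle=0$ for all $s,t$. For each division $0=s_0<\dots<s_k=t$, the sum
\[
\sum_{i=1}^k(X-\hat X)(s_i)\cdot\big(W(s_i)-W(s_{i-1})\big)
\]
therefore has zero mean. By \eqref{growth}, these sums are bounded by a constant multiple of $1+\|X\|_{W^{1,3}}^3$. As the division is refined, they converge to the first integral in \eqref{rel}, which thus also has zero mean. We obtain
\[
\av{\HH(t)}\le C\int_0^t\big(1+|\dot{\hat X}(s)|\big)\av{\HH(s)}\dd s.
\]
The function $\av\HH$ is bounded and $\dot{\hat X}$ is integrable. By Gronwall's lemma $\av\HH=0$, hence $X=\hat X$ for $\pi$-a.\,e.\ $X$.
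\end{proof}

To verify \eqref{cov}, we use three known results.

{\it Young measures\/} \cite{bal,val}. Let $X_j$ be measurable mappings of $\Omega$ into a separable Banach space, and let $\sup_j\io\Phi(X_j)\dd x<\infty$ for a function $\Phi$ with values in $[0,\infty]$ and with compact sublevel sets. Then there are a subsequence and probability measures $\pi_x$ such that $\io\int\Phi\dd\pi_x\dd x<\infty$, and such that $F(\cdot,X_j)$ converges weakly in $L^1(\Omega)$ to $x\mapsto\int F(x,X)\dd\pi_x(X)$ whenever $F$ is a Carath\'eodory function and $F(\cdot,X_j)$ is equi-integrable. If $\pi_x$ is a Dirac measure for a.\,e.\ $x$, then the subsequence converges in measure.

{\it The div-curl lemma\/} \cite{mur}. Let $B$ be a ball, and let $d_j\to d$ weakly in $L^{3/2}(B)$ and $u_j\to u$ weakly in $L^3(B)$. If $\dive d_j$ is relatively compact in $W^{-1,3/2}(B)$ and $\curl u_j$ in $W^{-1,3}(B)$, then $d_j\cdot u_j\to d\cdot u$ in the sense of distributions.

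{\it The decomposition lemma\/} \cite[Lemma 1.2]{fmp}. If $\phi_j$ is bounded in $W^{1,3}(B)$, then along a subsequence there are $\tilde\phi_j\in W^{1,3}(B)$ such that $|\nabla\tilde\phi_j|^3$ is equi-integrable and the measure of $\{\nabla\tilde\phi_j\ne\nabla\phi_j\}$ tends to zero.

We can now prove the first main result.

\begin{theorem}\label{t3}
Let Hypotheses \ref{hc} and \ref{hs}\,$(a)$ hold. Then the Maxwell system \eqref{eq3} has a global strong solution. Every sequence $\tau\to0$ has a subsequence along which $E_\tau$ converges to a global strong solution in $L^p(\Omega;C([0,T];\R^3))$ for all $p<3$ and $T>0$.

If a strong solution $\hat E$ on $[0,T]$ satisfies $\hat E_t\in L^1(0,T;L^\infty(\Omega))$, then it is the only strong solution on $[0,T]$.
\end{theorem}

\begin{proof}
Fix $T$. We apply the Young measure theorem to $X_j(x)=E_{\tau_j}(x,\cdot)$ in the space $C([0,T];\R^3)$, with $\Phi=\|\cdot\|^3_{W^{1,3}}$. This is possible by \eqref{apr}. For a.\,e.\ $x$, the measure $\pi_x$ satisfies $\av\Phi<\infty$, and $X(0)=E_0(x)$ for $\pi_x$-a.\,e.\ $X$. We claim that it also satisfies \eqref{cov}.

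Fix $s,t\in[0,T]$ and a ball $B$ with $\bar B\subset\Omega$. Put $d_j=\DD[E_{\tau_j}](t)$ and $u_j=E_{\tau_j}(s)$. These sequences converge weakly in $L^{3/2}$ and $L^3$ to $d=\av{\DD[X](t)}$ and $u=\av{X(s)}$, respectively. If we take gradients as test functions in \eqref{wtau}, the term with $A$ vanishes, and we see that $\dive d_j$ converges strongly in $W^{-1,3/2}(B)$.

Let $\chi\in C_c^\infty(\Omega)$ be equal to $1$ on $B$, and let $\chi u_j=\nabla\phi_j+w_j$, $\dive w_j=0$, be the Helmholtz decomposition in $\R^3$. Both parts are bounded in $L^2\cap L^3$. Moreover, $\nabla w_j$ has the same $L^2$ norm as $\curl(\chi u_j)$, which is bounded by \eqref{apr}. Hence $w_j$ is relatively compact in $L^3(B)$. We normalize $\phi_j$ to have zero mean on $B$, apply the decomposition lemma, and put $\tilde u_j=\nabla\tilde\phi_j+w_j$. Then $|\tilde u_j|^3$ is equi-integrable on $B$, and $\curl\tilde u_j$ is relatively compact in $W^{-1,3}(B)$. Also $\tilde u_j=u_j$ outside a set whose measure tends to zero, so that $\tilde u_j\to u$ weakly in $L^3(B)$.

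By H\"older's inequality, $d_j\cdot\tilde u_j$ is equi-integrable. By the div-curl lemma, its weak limit in $L^1(B)$ is $d\cdot u$. On the other hand, let $T_k$ be the truncation at the levels $\pm k$. Then $T_k(d_j\cdot\tilde u_j)$ has the same weak limit as $T_k(d_j\cdot u_j)$, namely $\av{T_k(\DD[X](t)\cdot X(s))}$. Equi-integrability allows us to let $k\to\infty$, and we obtain the identity in \eqref{cov} for a.\,e.\ $x\in B$. It thus holds for a.\,e.\ $x\in\Omega$ and all rational $s,t$, and by dominated convergence for all $s,t$.

By Lemma \ref{lrig}, $\pi_x$ is a Dirac measure for a.\,e.\ $x$. Hence $X_j$ converges in measure, and by \eqref{apr} in $L^p(\Omega;C([0,T];\R^3))$ for $p<3$. The limit is a strong solution by Proposition \ref{plim}. A diagonal argument in $T$ gives a global one.

To prove the last assertion, let $E$ be another strong solution and put $U(t)=\int_0^t(E-\hat E)\dd s$. We subtract the identities \eqref{weak} for $E$ and $\hat E$, differentiate once, and test with $E(t)-\hat E(t)$. This gives
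\[
\int_0^t\!\!\io(E-\hat E)\cdot\big(\DD[E]-\DD[\hat E]\big)_t\dd x\dd s=-\frac12\io A\LL U(t)\cdot\LL U(t)\dd x\le0.
\]
We integrate \eqref{rel} over $\Omega$ and conclude from Gronwall's lemma that $E=\hat E$.
\end{proof}

\section{Continuous solutions in two dimensions}\label{two}

We turn to case $(b)$ of Hypothesis \ref{hs} and replace Hypothesis \ref{hc} by a local condition.

\begin{hyp}\label{hl}
The density $\psi$ is measurable, nonnegative, and locally bounded. There are constants $b_0,\psi_0,\psi_1,L>0$ and $\delta\in[0,1]$ such that for $r\le b_0$, $|v|\le b_0$, the density is $L$-Lipschitz in $v$, of class $C^2$ in $t$, and satisfies
\[
\psi_0\le\psi\le\psi_1,\qquad|\psi_t|+|\psi_{tt}|\le\delta.
\]
\end{hyp}

We fix $p>2$ and measure the size of the data by numbers $\sigma\ge 0$ and $\eta\in(0,1]$ such that
\begin{equation}\label{data}
E_0\in W_0^{1,p}(\Omega),\quad\|\nabla E_0\|_p+\|D_1\|_p\le\eta,\quad\sup_{t>0}\|f(t)\|_2+\delta\le\sigma\le\eta^2.
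\end{equation}
We put
\[
Q(t)=\sigma+\frac{\eta^2}{(1+\eta t)^2}.
\]
In this section, the constants $C,c$ depend only on $\Omega$, $p$, $b_0$, $\psi_0$, $\psi_1$, $L$, and the bounds for $\varepsilon$ and $A$.

Choose $b\in(0,b_0/2]$ such that $b\,(L+2\psi_1/b_0)\le\psi_0/4$. Put
\[
\tilde\psi=\psi_0+\min\{1,(2-2|v|/b_0)^+\}\,(\psi-\psi_0)\ \mbox{ for }r\le b,\qquad\tilde\psi=\psi_0\ \mbox{ for }r>b.
\]
This density satisfies Hypothesis \ref{hc} with $\gamma\ge\psi_0/4$, and it generates the same output as $\psi$ for all inputs with $|q|\le b$. We use the scheme \eqref{scheme} with $\tilde\psi$, and our task is to prove that $|E^n|\le b$. We argue by induction. In the next three lemmas we fix $N\ge1$ and assume that
\begin{equation}\label{ind}
\|E^n\|_\infty\le b,\qquad\EE^n\le1\qquad\mbox{for }0\le n<N.
\end{equation}
Then $a^n\le\psi_1b$ for $n<N$, and $\|h^n\|_2\le C\sigma$ for $1\le n\le N$. Let $\phi$ be a Lipschitz function with values in $[0,1]$. We test \eqref{scheme} with $\phi y^n$ and use \eqref{point}. For $1\le n\le N$, this gives the local energy inequality
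\begin{equation}\label{loc}
\io\phi\,(e^n-e^{n-1})\dd x+c\tau\io\phi|y^n|^3\dd x\le C_0\tau\io|\nabla\phi|\,e^n\dd x+C_1\tau\sigma^{3/2}.
\end{equation}
We put $\Lambda=C_0+1$. This number exceeds the speed of propagation.

The functions $E^n,y^n,Y^n,f^n,e^n$ are extended by zero outside $\Omega$. We denote by $B_\ell$ the disk of radius $\ell$ centered at a point $x_0\in\bar\Omega$. By the uniform exterior cone property, there is $\rho_0\le1$ such that for $\ell\le\rho_0$ we have
\begin{equation}\label{cone}
\mbox{either}\quad B_{2\ell}\subset\Omega\qquad\mbox{or}\quad|(B_{8\ell}\setminus B_\ell)\setminus\Omega|\ge c\ell^2.
\end{equation}
We choose $\rho_0/\Lambda$ to be a power of $2$, put $\rho_k=2^{-k}\rho_0$, and assume that $4\Lambda\tau\le\rho_0$.

The dissipation in \eqref{loc} involves only $y^n$. The first lemma shows that, on average in time, it also controls the gradient. Consider the steps $n=j+1,\dots,j+J$, where $j\ge0$, $j+J\le N$, and $J\ge4$ is even. In this section, $\av\cdot$ denotes the arithmetic mean over these steps. The weights
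\[
\zeta^n=J^{-1}\min\{n-j-1,\,j+J-n\}
\]
vanish at the first and the last step and satisfy $0\le\zeta^n\le1$, $\av{\zeta^n}\ge1/8$.

\begin{lemma}\label{lequi}
Let either $B=B'=\Omega$ and $\ell=1$, or $B=B_\ell$ and $B'=B_{8\ell}$ with $\ell\le\rho_0$. Assume that $\ell\le2\Lambda J\tau$, and put
\[
G=B'\setminus B,\qquad S=\av{\int_{B'}|y^n|^2\dd x}^{1/2}+\ell\sigma,\qquad M=\av{\int_{B'}e^n\dd x}^{1/2}.
\]
Then
\[
\av{\zeta^n\int_Be^n\dd x}\le C\left(\av{\int_Ge^n\dd x}+S^2+SM\right).
\]
\end{lemma}

\begin{proof}
In the first case put $\chi=1$ and $z^n=E^n$. In the second case put $\chi=\min\{1,(2-|x-x_0|/\ell)^+\}$ and $z^n=E^n-c^n$, where $c^n$ is the mean of $E^n$ over $G$ if $B_{2\ell}\subset\Omega$, and $c^n=0$ otherwise. In all cases $\chi z^n\in H_0^1(\Omega)$. By the Poincar\'e inequality and \eqref{cone},
\[
\|z^n\|_{L^2(G)}\le C\ell\|\nabla E^n\|_{L^2(G)},\qquad\|z^n\|_{L^2(B')}\le C\ell\|\nabla E^n\|_{L^2(B')}.
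\]
We test \eqref{scheme} with $\zeta^n\chi z^n$ and sum by parts:
\begin{align*}
\av{\zeta^n\io\chi A\nabla E^n\cdot\nabla E^n\dd x}={}&\av{\zeta^n\io z^n\,(\chi f^n-A\nabla E^n\cdot\nabla\chi)\dd x}\\
&+\frac1{J\tau}\sum_{n=j+1}^{j+J-1}\io\chi Y^n(\zeta^{n+1}z^{n+1}-\zeta^nz^n)\dd x.
\end{align*}
The first term on the right is at most $C\ell\sigma M+C\av{\int_Ge^n\dd x}$. In the second term we have $n<N$. By \eqref{Y}, \eqref{ind}, and the inequality $\ell/J\le2\Lambda\tau$,
\begin{gather*}
\|Y^n\|_{L^2(B')}\le C\big(\|y^n\|_{L^2(B')}+\ell\sigma\big),\\
\|\zeta^{n+1}z^{n+1}-\zeta^nz^n\|_{L^2(B')}\le C\tau\big(\|y^{n+1}\|_{L^2(B')}+\|\nabla E^n\|_{L^2(B')}\big).
\end{gather*}
Hence the second term is at most $CS(S+M)$. Finally, $\zeta^n\ne0$ implies $n<N$, so that $\zeta^n(\varepsilon+a^n)|y^n|^2\le C|y^n|^2$. The remaining part of $e^n$ therefore contributes at most $CS^2$.
\end{proof}

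We shall use twice the following consequence of the inequality $(1-s)^{-1/2}\ge1+s/2$:
\begin{equation}\label{elem}
0\le Z'\le Z-cZ^{3/2}\quad\Longrightarrow\quad(Z')^{-1/2}\ge Z^{-1/2}+c/2.
\end{equation}

\begin{lemma}\label{lglob}
We have $\EE^n\le CQ(t_n)$ for $0\le n\le N$.
\end{lemma}

\begin{proof}
Let $J=1/\tau$ and $j+J\le N$. Put $X=\EE^j-\EE^{j+J}+(C_1+1)\sigma^{3/2}$. By \eqref{ind}, $X\le C$. By \eqref{loc} with $\phi=1$,
\[
c\av{\|y^n\|_3^3}+\sigma^{3/2}\le X,\qquad\EE^j-X\le\EE^n\le\EE^j+C_1X\quad\mbox{for }j\le n\le j+J.
\]
We apply Lemma \ref{lequi} with $B=\Omega$. Since $S\le CX^{1/3}$, we get
\[
\tfrac18(\EE^j-X)\le C\big(X^{2/3}+X^{1/3}(\EE^j+X)^{1/2}\big).
\]
It follows that $\EE^j\le CX^{2/3}$, that is,
\[
\EE^{j+J}\le\EE^j-c(\EE^j)^{3/2}+C\sigma^{3/2}.
\]
If $\EE^j\ge C'\sigma$ with a sufficiently large $C'$, the last term can be absorbed and \eqref{elem} applies. Otherwise $\EE^{j+J}\le(C'+C)\sigma$. By induction over $k$,
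\[
\EE^{kJ}\le\max\big\{(C'+C)\sigma,\ \big((\EE^0)^{-1/2}+ck\big)^{-2}\big\}\qquad\mbox{for }kJ\le N.
\]
We have $\EE^0\le C\eta^2$, so the assertion holds at integer times. For the other steps we use \eqref{loc} with $\phi=1$ once more.
\end{proof}

The next lemma is the central estimate. It is here that the dimension two is needed.

\begin{lemma}\label{lmor}
For every $x_0\in\bar\Omega$ and every $k\ge0$ with $\rho_k\ge4\Lambda\tau$ we have
\begin{equation}\label{mor}
\int_{B_{\rho_k}}e^N\dd x\le\frac C{(1+k)^2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $x_0=0$. For $0\le n\le N$ put
\[
\ell_n=\rho_k+\Lambda\tau(N-n),\qquad\phi^n=\min\{1,\ell_n/|x|\},\qquad Z^n=\io\phi^ne^n\dd x+(C_1+1)\eta^2\ell_n.
\]
For $|x|>\ell_{n-1}$ we have $\phi^{n-1}-\phi^n=\Lambda\tau/|x|$ and $|\nabla\phi^{n-1}|\le1/|x|$. For $|x|<\ell_{n-1}$ we have $\phi^{n-1}\ge\phi^n$ and $\nabla\phi^{n-1}=0$. We use \eqref{loc} with $\phi=\phi^{n-1}$. Since $\Lambda=C_0+1$ and $\sigma^{3/2}\le\eta^2$, we obtain
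\begin{equation}\label{Z}
Z^{n-1}-Z^n\ge\tau\int_{|x|>\ell_{n-1}}\frac{e^n}{|x|}\dd x+c\tau\io\phi^{n-1}|y^n|^3\dd x+\tau\eta^2.
\end{equation}
In particular, $Z^n$ decreases.

For $0\le i\le k$, let $n_i=N-(\rho_i-\rho_k)/(\Lambda\tau)$. This is the integer at which the radius $\ell_n$ equals $\rho_i$. Let $I$ be the smallest $i$ with $n_i\ge0$. For $I\le i<k$ we put
\[
j=n_i,\qquad J=n_{i+1}-n_i\ge4,\qquad\ell=\rho_i=2\Lambda J\tau,\qquad X=Z^j-Z^{j+J}.
\]
By Lemma \ref{lglob}, $X\le Z^j\le C$. For $j\le n\le j+J$ we have $\ell/2\le\ell_n\le\ell$, hence $\phi^n\ge1/16$ on $B_{8\ell}$. Summing \eqref{Z}, we get
\begin{equation}\label{sumZ}
\av{\int_{|x|>\ell}\frac\ell{|x|}\,e^n\dd x}+\ell\av{\int_{B_{8\ell}}|y^n|^3\dd x}+\ell\eta^2\le CX.
\end{equation}
By H\"older's inequality,
\[
\av{\int_{B_{8\ell}}|y^n|^2\dd x}\le C\,|B_{8\ell}|^{1/3}(X/\ell)^{2/3}=CX^{2/3},
\]
with a constant independent of $\ell$. In Lemma \ref{lequi} with $B=B_\ell$ we thus have $S\le CX^{1/3}$, $M^2\le16Z^j$, and $\av{\int_Ge^n\dd x}\le CX$. Using \eqref{sumZ} also for the part of $Z^n$ outside $B_\ell$, we find
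\[
\tfrac18(Z^j-X)\le\av{\zeta^nZ^n}\le\av{\zeta^n\int_{B_\ell}e^n\dd x}+CX\le C\big(X^{2/3}+X^{1/3}(Z^j)^{1/2}\big).
\]
Hence $X\ge c(Z^j)^{3/2}$. By \eqref{elem}, $(Z^{n_{i+1}})^{-1/2}\ge(Z^{n_i})^{-1/2}+c$, and consequently
\[
(Z^N)^{-1/2}\ge(Z^{n_I})^{-1/2}+c\,(k-I).
\]
It remains to show that $(Z^{n_I})^{-1/2}\ge c(1+I)$. For $I=0$ this follows from Lemma \ref{lglob}. For $I>0$ we have $n_{I-1}<0$, hence $\ell_0<\rho_{I-1}$. By \eqref{data}, $\|e^0\|_{p/2}\le C$. We use $\phi^0\le(\ell_0/|x|)^{1-2/p}$ and H\"older's inequality to get
\[
Z^{n_I}\le Z^0\le C\ell_0^{1-2/p}\le C\,2^{-I(1-2/p)}\le C(1+I)^{-2}.
\]
Since $\phi^N=1$ on $B_{\rho_k}$, the proof is complete.
\end{proof}

The rate in \eqref{mor} is sufficient for a logarithmic version of Morrey's lemma, of a kind well known in planar elliptic theory, see e.\,g.\ \cite{fre}.

\begin{lemma}\label{llog}
Let $u\in H_0^1(\Omega)$ be extended by zero, and let $k_*\le\infty$. Assume that $\|\nabla u\|_2^2\le CQ$ with $0<Q\le2$, and that $\int_{B_{\rho_k}}|\nabla u|^2\dd x\le C(1+k)^{-2}$ for $k\le k_*$. Let $m_k$ be the mean of $u$ over $B_{\rho_k}\setminus B_{\rho_{k+1}}$. Then for $k\le k'\le k_*$ we have
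\[
|m_k-m_{k'}|\le C(1+k)^{-1/2},\qquad|m_k|+\rho_k^{-1}\|u\|_{L^2(B_{\rho_k})}\le CQ^{1/4}.
\]
\end{lemma}

\begin{proof}
By the Poincar\'e inequality, $|m_i-m_{i+1}|\le C\|\nabla u\|_{L^2(B_{\rho_i}\setminus B_{\rho_{i+2}})}$. Each point lies in at most two of these annuli. By the Cauchy-Schwarz inequality, the sum of $|m_i-m_{i+1}|$ over the indices $i\le k_*$ with $2^l\le1+i<2^{l+1}$ is therefore at most
\[
C\,2^{l/2}\min\{Q^{1/2},2^{-l}\}.
\]
Summation over $l$ gives the first inequality, as well as $|m_k-m_0|\le CQ^{1/4}$. The second inequality follows, because $|m_0|$ and $\rho_k^{-1}\|u-m_k\|_{L^2(B_{\rho_k})}$ are bounded by $CQ^{1/2}$.
\end{proof}

We are now ready for the second main result.

\begin{theorem}\label{t2}
Let Hypotheses \ref{hs}\,$(b)$ and \ref{hl} hold. There exist constants $\eta_0>0$ and $C$ such that for all data satisfying \eqref{data} with $\eta\le\eta_0$, Eq.~\eqref{eq2} has a global strong solution $E$ which is continuous on $\bar\Omega\times[0,\infty)$. It satisfies
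\begin{equation}\label{decay}
\|E_t(t)\|_2^2+\|\nabla E(t)\|_2^2+\|E(t)\|_\infty^4\le C\left(\sigma+\frac{\eta^2}{(1+\eta t)^2}\right)
\end{equation}
for a.\,e.\ $t>0$, and
\begin{equation}\label{modul}
|E(x,t)-E(x',t')|\le C\,\big|\log(|x-x'|+|t-t'|)\big|^{-1/2}
\end{equation}
whenever $0<|x-x'|+|t-t'|\le1/2$.
\end{theorem}

\begin{proof}
We have $\|E^0\|_\infty\le C\eta$ and $\EE^0\le C\eta^2$, so \eqref{ind} holds for $N=1$ if $\eta_0$ is small. Assume that it holds for some $N$, and write $Q=Q(t_N)$. By Lemma \ref{lglob}, $\EE^{N-1}+\EE^N\le CQ$. Let $k_*$ be defined by $\rho_{k_*}=\rho:=4\Lambda\tau$. Lemmas \ref{lmor} and \ref{llog} give
\begin{equation}\label{mean}
\rho^{-1}\|E^N\|_{L^2(B_\rho)}\le CQ^{1/4}\qquad\mbox{for all }x_0\in\bar\Omega.
\end{equation}

Below the scale $\tau$, we use the ellipticity of the scheme. Consider a point where $E^N>0$. If $y^N\ge0$, then $(\varepsilon+a^N)y^N\ge0$. If $y^N<0$, then $0<E^N<E^{N-1}\le b$, so that $a^N\le\psi_1b$. In both cases \eqref{Y} implies
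\[
f^N-\frac{Y^N-Y^{N-1}}\tau\le F:=|f^N|+\frac C\tau\big(|y^N|+|y^{N-1}|+\sigma\big).
\]
We test \eqref{scheme} with $\varphi\min\{(E^N)^+/s,1\}$, where $0\le\varphi\in C_c^\infty(\R^2)$, and let $s\to0+$. This shows that $u=(E^N)^+$ is a weak subsolution of $-\dive(A\nabla u)\le F$ in $\R^2$, where $A$ is extended by the identity. The De Giorgi-Moser estimate \cite[Theorem 8.17]{gt} states that
\[
\sup_{B_{\rho/2}}u\le C\big(\rho^{-1}\|u\|_{L^2(B_\rho)}+\rho\|F\|_{L^2(B_\rho)}\big).
\]
We have $\rho\|F\|_{L^2(B_\rho)}\le CQ^{1/2}$, and the same argument applies to $-E^N$. Together with \eqref{mean}, this gives
\[
\|E^N\|_\infty^4+\EE^N\le CQ\le2C\eta^2.
\]
The constant is independent of $N$, $\tau$, and $\eta$. For small $\eta_0$, we obtain \eqref{ind} with $N+1$ in place of $N$. All the estimates above therefore hold for every $N$.

By \eqref{apr} and the Arzel\`a-Ascoli theorem, a subsequence of $E_\tau$ converges in $C([0,T];L^2(\Omega))$ for every $T$. The inequality $|w|^2_{[0,T]}\le2\int_0^T|w||\dot w|\dd t$, valid when $w(0)=0$, shows that it also converges in $L^2(\Omega;C[0,T])$. By Proposition \ref{plim}, the limit $E$ is a global strong solution for the density $\tilde\psi$. Since $|E|\le b$, it is also a solution for $\psi$. Estimate \eqref{decay} follows by weak lower semicontinuity.

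In the same way, $\int_{B_{\rho_k}}|\nabla E(t)|^2\dd x\le C(1+k)^{-2}$ for all $k$, $t$, and $x_0$. We apply Lemma \ref{llog} with $k_*=\infty$. The means $m_k(x,t)$ over the annuli centered at $x$ converge to a representative of $E$, and $|E(x,t)-m_k(x,t)|\le C(1+k)^{-1/2}$. If $k\ge1$ and $|x-x'|\le\rho_k$, then the Poincar\'e inequality on $B_{\rho_{k-1}}$ and the bound for $E_t$ give
\[
|m_k(x,t)-m_k(x',t')|\le\frac Ck+\frac{C|t-t'|}{\rho_k}.
\]
For small $|x-x'|+|t-t'|$, we choose $\rho_k$ comparable to its square root and obtain \eqref{modul}. For the remaining values, \eqref{modul} follows from $|E|\le b$.
\end{proof}

Estimate \eqref{decay} shows that a small bounded forcing cannot produce resonance, whatever its frequency. If $f=0$ and the density does not depend on time, we can take $\sigma=0$. Then $E_t$ and $\nabla E$ decay in $L^2(\Omega)$ at least like $1/t$, and $E$ tends to zero uniformly.

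\end{document}
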